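\documentclass[pra,onecolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Purely geometric gates for periodically driven two-level systems at the speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Ising-coupled two-level systems, each driven along one axis by a periodic field, with no rotating wave or adiabatic approximation. For two systems with arbitrary level splittings we construct the entangling gate $e^{-i\theta\sigma_3\otimes\sigma_3}$, $0<\theta\le\pi/4$, exactly and with all four dynamical phases equal to zero. For coupling $\kappa$ and total field amplitude at most $\Lambda$, we prove that the least duration of such a gate is $\theta/\kappa+\frac32(\theta^2\cot\theta/\kappa\Lambda^2)^{1/3}+o(\Lambda^{-2/3})$. The first term is the speed limit for a gate of any kind. We also show that on a connected network with nonzero splittings every gate can be made purely geometric, at a cost in time that vanishes for strong fields.
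\end{abstract}

\maketitle

\section{Introduction}

Geometric phases are of interest in quantum computation because they depend only on the path followed by the state \cite{aa,zanardi}. To use them in a gate one must remove the accompanying dynamical phases, and this is commonly held to make the gate slow \cite{chen}. The first conditional geometric gates did so by running two loops \cite{jones,ekert,zhu}. G\"ung\"ord\"u, Wan and Nakahara \cite{gwn} obtained a single-loop gate, locally equivalent to CNOT, with a circularly polarised field and a tuned detuning. For a coupling $\kappa\sigma_3\otimes\sigma_3$ their gate lasts about $1.00/\kappa$, while the speed limit for unrestricted gates is $\pi/4\kappa$ \cite{kbg,vhc}. Beyond the rotating wave approximation, geometric gates have been designed from approximate effective Hamiltonians \cite{chen}. The known time bounds for geometric phases \cite{hs,sonnerborn} involve the energy of the whole Hamiltonian, and do not address the case where a fixed coupling limits the speed.

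Gontijo and Barata \cite{gb} used the convergent expansions of \cite{barata,cortez} to compute the phase factors of two linearly driven systems, to first order in a delta interaction. They proposed a phase gate, noted that it is not purely geometric, and left open the problem of finding a Hamiltonian that cancels its dynamical part.

In this work we solve that problem exactly and determine the time that the cancellation costs. For fields of total amplitude at most $\Lambda$, the shortest purely geometric version of the gate $e^{-i\theta\sigma_3\otimes\sigma_3}$ lasts
\begin{equation}
\frac{\theta}{\kappa}+\bigl(1+o(1)\bigr)\Delta_\Lambda,
\qquad
\Delta_\Lambda=\frac32\left(\frac{\theta^2\cot\theta}{\kappa\Lambda^2}\right)^{1/3},
\label{main}
\end{equation}
as $\Lambda\to\infty$, whatever the level splittings. We first describe the model and show how ideal pulses can be realised exactly with finite fields. We then construct the gate and prove the matching lower bound. Finally, we cancel the dynamical phase of every initial state at once, and extend the discussion to arbitrary gates on any number of systems.

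\section{Description of the model and methods}

Write $X_j,Y_j,Z_j$ for the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ of system $j$. We consider $N$ systems with Hamiltonian
\begin{equation}
H(t)=H_0-\sum_j f_j(t)X_j,\qquad
H_0=\sum_j\epsilon_jZ_j+\sum_{j<k}\kappa_{jk}Z_jZ_k .
\label{model}
\end{equation}
For $N=2$ this is the model of \cite{gb} with a constant interaction. No term of $H_0$ can be switched off. The fields are real, piecewise constant and of period $T$, and the norm of the driving term is bounded:
\begin{equation}
\sum_j|f_j(t)|\le\Lambda .
\label{bound}
\end{equation}
The gate is the evolution operator $U(T)$. We also define
\begin{equation}
D=\int_0^T U^*(t)H(t)U(t)\dd t .
\end{equation}
A unit vector with $U(T)\psi=e^{i\phi_{tot}}\psi$ has dynamical phase $\alpha_{dyn}=-\langle\psi,D\psi\rangle$ and geometric phase $\phi_{tot}-\alpha_{dyn}$ \cite{aa}. (The opposite sign for $\alpha_{dyn}$ in \cite{gb} does not affect its vanishing.) A gate that is diagonal in the computational basis is \emph{purely geometric} if the diagonal of $D$ vanishes. This property then holds after any number of periods.

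To follow $U$ and $D$ together, let $\mu$ be a formal parameter with $\mu^2=0$. The evolution operator of $(1+\mu)H$ is $\hat U=U(1-i\mu D)$. We call it the extended propagator, and call the value of any expression at $\mu=0$ its ordinary part. Successive evolutions compose as
\begin{equation}
U=U_2U_1,\qquad D=D_1+U_1^*D_2U_1 .
\label{compose}
\end{equation}
We say that an operator \emph{costs} $t$ if it is exactly the extended propagator of fields obeying \eqref{bound} on an interval of length at most $t$. Constants in $O(\cdot)$ never depend on $\Lambda$.

Free evolution and an ideal pulse of area $\beta\in\mathbb R^N$ correspond to
\[
F(t)=e^{-i(1+\mu)tH_0},\qquad P(\beta)=e^{i(1+\mu)\beta\cdot X}.
\]
The pulse has $D=-\beta\cdot X$. We write $P_j$ for a pulse on system $j$ alone. Setting $\hat U=P(\beta(t))V$ with $\dot\beta=f$ and $\beta(0)=0$ gives
\begin{equation}
\dot V=B(\beta)V,\qquad B(\beta)=-i\bigl[h+\mu(h+\beta\cdot\nabla h)\bigr],
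\label{toggle}
\end{equation}
where $h(\beta)$ is $H_0$ with each $Z_j$ replaced by $Z_j\cos2\beta_j-Y_j\sin2\beta_j$. Let $E$ be the real span of the $B(\beta)$. The ordinary parts of its elements include $i\epsilon_jZ_j$, $i\epsilon_jY_j$, $i\kappa_{jk}Z_jZ_k$ and $i\kappa_{jk}Y_jZ_k$.

Let $\mathfrak l_k$ be the span of the brackets of $k$ elements of $E$, and fix $r\ge2$ such that $\mathfrak l=\mathfrak l_1+\dots+\mathfrak l_r$ is the Lie algebra generated by $E$. Let $\mathfrak n=\mathfrak n_1\oplus\dots\oplus\mathfrak n_r$ be the free nilpotent Lie algebra of step $r$ over $E$. Evaluating formal brackets gives a linear map $\ev$ from $\mathfrak n_k$ onto $\mathfrak l_k$.

Dynamically corrected gates remove the effect of $H_0$ during a pulse to any finite order \cite{klv}. We need to remove it exactly, and for this we adapt the nilpotent approximation of control theory \cite{sussmann}.

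\begin{lemma}
There are $C,\tau_0>0$, depending only on $H_0$, with the following property. If $1/\Lambda\le\tau\le\tau_0$ and $v=\sum_{k=1}^r\tau^k\ev(w_k)$ with $w_k\in\mathfrak n_k$ and $\|w_k\|\le1$, then $e^v$ costs $C\tau$.
\end{lemma}

\begin{proof}
The non-negative combinations of the $B(\beta)$ fill $E$. Otherwise some nonzero linear functional on $E$ would be non-negative on every $B(\beta)$. By \eqref{toggle} its value has the form $p(\beta)+\beta\cdot q(\beta)$, where $p$ and $q$ are $\pi$-periodic in each variable and $p$ has zero mean. Shifts of $\beta$ by $\pi\mathbb Z^N$ force $q=0$, and then $p=0$, a contradiction.

In the simply connected group with Lie algebra $\mathfrak n$, consider the products $e^{s_mB(\beta_m)}\cdots e^{s_1B(\beta_1)}$ with all $s_l>0$. By the Trotter formula their closure contains $e^E$, so they are dense. Since the $B(\beta)$ generate $\mathfrak n$, one such product is a submersion in $s$ at some point \cite{krener}. It is therefore a submersion onto an open set, and by density we can append a product that inverts an element of this set. We obtain a product that equals the identity at a point $s^0$ with positive entries and is a submersion there.

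This product solves \eqref{toggle}, in the nilpotent group, along a step function $\beta(t)$. Replace the jumps by linear ramps of a fixed short duration, and add ramps from and to $\beta=0$ at the two ends. The change in the product map is $C^1$-small, so the identity is still attained at a regular point. Hence there are constants $c,K>0$ and a continuous family of closed piecewise linear paths $\beta_z$, indexed by $z\in\mathfrak n$ with $\max_k\|z_k\|\le c$, such that $\beta_z$ produces $e^z$. These paths have bounded duration and satisfy $\sum_j|\dot\beta_j|\le K$.

Now drive the actual system along $\beta_z(t/\rho)$, where $\rho=A\tau$ and $A=\max(1,K,2/c)$. The fields obey \eqref{bound} because $K/\rho\le1/\tau\le\Lambda$. For small $\tau$ the Magnus series converges and gives
\[
\log\hat U=\sum_{k=1}^r\rho^k\ev(z_k)+\rho^{r+1}\sum_{k=1}^r\ev\bigl(y_k(z)\bigr).
\]
Here the remainder, which lies in $\mathfrak l$, has been written using a fixed linear right inverse of $\ev$. Thus $y_k(z)\in\mathfrak n_k$ is continuous in $z$ and bounded uniformly in $\rho$. It suffices to solve $z_k=A^{-k}w_k-\rho^{r+1-k}y_k(z)$ for all $k$. For small $\tau_0$ the right side maps the set $\max_k\|z_k\|\le c$ into itself, and Brouwer's theorem gives a solution.
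\end{proof}

We shall use three consequences, all for large $\Lambda$.

(a) If $v\in\mathfrak l_1+\dots+\mathfrak l_k$ is small, then $e^v$ costs $O(\|v\|^{1/k}+1/\Lambda)$.

(b) The ideal pulse $P(\beta)$ costs $O((1+|\beta|)/\Lambda)$. Indeed, a rectangular pulse of bounded area and duration $O(1/\Lambda)$ produces $P(\beta)e^v$. By the Magnus series, $-v$ has the form required in Lemma~1 with $\tau=O(1/\Lambda)$, so we may precede the pulse by $e^{-v}$. Larger areas follow by concatenation.

(c) Let $v\in\mathfrak l$ be small, let $g$ be the ordinary part of $e^v$, and let $n$ be an integer. Then
\begin{equation}
e^{-v}P_j(-2\pi n)\,e^{v}\quad\text{has}\quad U=1,\quad D=2\pi n\,g^*X_jg ,
\label{loop}
\end{equation}
and its cost is bounded by (a) and (b). Inserting full turns in this way is an idea from composite pulses \cite{wimperis,bhc}.

\section{Total, dynamical and geometric phases}

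We now take two systems $a$ and $b$ with coupling $\kappa>0$, and put $\Sigma=Z_aZ_b$. The \emph{conditional phase} of a diagonal gate is the combination $\phi_{00}-\phi_{01}-\phi_{10}+\phi_{11}$ of its total phases. The gate is entangling exactly when this is not a multiple of $2\pi$. The same combination of dynamical phases is $-\tr(\Sigma D)$.

Following \cite{makhlin,chn}, let $\tilde A=Y_aY_bA^TY_aY_b$ and $W=\tilde UU$. The tilde reverses products, preserves traces, fixes $\Sigma$ and changes the sign of every one-system Pauli matrix. A direct computation for a diagonal gate of determinant one gives
\begin{equation}
W(T)=e^{i(\phi_{00}+\phi_{11})\Sigma},
\label{Wdiag}
\end{equation}
and its conditional phase is $2(\phi_{00}+\phi_{11})$ modulo $2\pi$.

Let us first see why the scheme of \cite{gb} cannot be made geometric. The gate proposed there, $\operatorname{diag}(e^{i\phi},1,1,e^{-i\phi})=e^{i\phi Z_a/2}e^{i\phi Z_b/2}$, has zero conditional phase. More generally, take the interaction $\kappa\delta(t-t_0)\Sigma$ with any fields, and let $U_0,D_0$ refer to the uncoupled systems. With $Q_0=U_0^*(t_0)\Sigma U_0(t_0)$ we have, to all orders in $\kappa$,
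\[
U(T)=U_0(T)e^{-i\kappa Q_0},\qquad
D=D_0(t_0)+\kappa Q_0+e^{i\kappa Q_0}\bigl[D_0(T)-D_0(t_0)\bigr]e^{-i\kappa Q_0},
\]
and $W(T)=e^{-2i\kappa Q_0}$. If the gate is diagonal and entangling, \eqref{Wdiag} forces $Q_0=\pm\Sigma$. Since $U_0(T)$ is a product and $D_0$ is a sum of one-system terms, the conditional phase and $-\tr(\Sigma D)$ both equal $\mp4\kappa$. The conditional phase produced by a single kick is thus entirely dynamical.

For a constant coupling the situation is different.

\begin{theorem}
Let $\epsilon_a,\epsilon_b\in\mathbb R$, $\kappa>0$ and $0<\theta\le\pi/4$, and let $\Delta_\Lambda$ be as in \eqref{main}. As $\Lambda\to\infty$:

(i) The gate $e^{-i\theta\Sigma}$ has an exact, purely geometric implementation with $T\le\theta/\kappa+\Delta_\Lambda+O(\Lambda^{-5/6})$.

(ii) Suppose that measurable fields obeying \eqref{bound} produce a diagonal gate with conditional phase $\pm4\theta$ modulo $2\pi$, and that $\tr(\Sigma D)\in2\pi\mathbb Z$. Then $T\ge\theta/\kappa+(1-o(1))\Delta_\Lambda$, uniformly in the fields.
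\end{theorem}

Conjugation by $P_a(\pi/2)$ reverses the sign of $\theta$ in (i), so every entangling conditional phase is covered. Part (ii) allows arbitrary one-system phases, and it applies even if the dynamical phases are only required to be equal modulo $2\pi$.

The idea behind (i) is the following. A full turn about $X_a$ restores the state but adds a dynamical phase proportional to $\langle X_a\rangle$. Tilting system $a$ by a small angle $\alpha$ makes $\langle X_a\rangle$ of order $\alpha$, with a sign that depends on the state of $b$, yet it slows the gate only at order $\alpha^2$. About $n\sim1/\alpha$ turns then cancel the dynamical phase, at a cost of order $n^{-2}+n/\Lambda$.

We begin by removing the splittings.

\begin{lemma}
Uniformly for $0\le\chi\le1$, the operator $I(\chi)=e^{-i(1+\mu)\chi\Sigma}$ costs $\chi/\kappa+O(\Lambda^{-5/6})$.
\end{lemma}

\begin{proof}
Let $\beta_*=(\pi/2,\pi/2)$ and $s=2^{-p-1}\chi/\kappa$, with $p$ a positive integer. The echo
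\[
P(\mp\beta_*)F(s)P(\pm\beta_*)F(s)=e^{sB(\pm\beta_*)}e^{sB(0)}
\]
has $U=e^{-2is\kappa\Sigma}$ and $D=2s\kappa\Sigma\pm R$. The term $R$ comes from the two pulses, anticommutes with $\Sigma$, and has norm at most $2\pi$. Concatenate $2^p$ echoes, numbered from $0$, and give each the sign $+$ or $-$ according as its number has an even or odd binary digit sum. This is the Thue--Morse pattern, familiar from decoupling \cite{walsh}. By \eqref{compose} the result is $I(\chi)(1-i\mu R')$, where
\[
R'=\prod_{l=0}^{p-1}\bigl(1-e^{i2^{l+1-p}\chi\Sigma}\bigr)R,
\qquad \|R'\|\le2\pi\,2^{-p(p-1)/2}.
\]
We have $-i(1+\mu)\kappa\Sigma=\frac12B(0)+\frac14B(\beta_*)+\frac14B(-\beta_*)\in E$. Hence $1-i\mu R'$ is a product of factors $e^{\chi v}$ with fixed $v\in E$, and its logarithmic derivative in $\chi$ lies in $\mathfrak l$. Integrating from $\chi=0$ shows that $i\mu R'\in\mathfrak l$.

Choose $2^p$ of order $\Lambda^{1/6}$. Then $\|R'\|=O(\Lambda^{-r})$, so by (a) the correction $e^{i\mu R'}$ costs $O(1/\Lambda)$. By (b) the pulses cost $O(2^p/\Lambda)$.
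\end{proof}

The operators $\Gamma_1=X_a$, $\Gamma_2=Y_aZ_b$ and $\Gamma_3=\Sigma$ multiply like Pauli matrices. For $\theta/4\le\vartheta\le\theta$ and small $\alpha\ge0$, define a small angle $\alpha'$ and an angle $\chi$ near $\vartheta/2$ by
\[
\sin\alpha'=-\cos\vartheta\sin2\alpha,\qquad \tan2\chi=\frac{\tan\vartheta}{\cos2\alpha}.
\]
Then $2\chi=\vartheta+2\alpha^2\sin\vartheta\cos\vartheta+O(\alpha^4)$. Consider the sequence
\begin{equation}
C_n=P_a(\alpha)\,I(\chi)\,P_a(\alpha'-2\pi n)\,I(\chi)\,P_a(\alpha).
\label{core}
\end{equation}
The ordinary part of its three middle factors is
\[
\cos\alpha'\,e^{-2i\chi\Gamma_3}+i\Gamma_1\sin\alpha'
=\cos\vartheta\,e^{-2i\alpha\Gamma_1}-i\Gamma_3\sin\vartheta
=e^{-i\alpha\Gamma_1}e^{-i\vartheta\Gamma_3}e^{-i\alpha\Gamma_1}.
\]
So $C_n$ implements $e^{-i\vartheta\Sigma}$. Its operator $D$ lies in the span of the $\Gamma_k$, and by \eqref{compose} the diagonal part of $D$ is $d_3\Sigma$, with
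\begin{equation}
d_3=2\chi\cos2\alpha-(2\pi n-\alpha')\sin2\chi\sin2\alpha .
\label{d3}
\end{equation}
The first term comes from the two factors $I(\chi)$ and the second from the middle pulse.

\begin{proof}[Proof of Theorem 1(i)]
Take $\vartheta=\theta$. For large $n$, \eqref{d3} changes sign on $0\le\alpha\le1/n$, and it vanishes at some $\alpha=\theta/(4\pi n\sin\theta)+O(n^{-3})$. At this point
\begin{equation}
2\chi=\theta+\frac{\theta^2\cot\theta}{2(2\pi n)^2}+O(n^{-4}).
\label{chi}
\end{equation}
Let $n$ be the integer nearest to $\Lambda\Delta_\Lambda/3\pi$, so that $n$ is of order $\Lambda^{1/3}$.

Estimate (b) would lose a constant factor on $P_a(-2\pi n)$, so we perform these turns directly. Apply $f_a=-\Lambda$, $f_b=0$ for a time $t=\pi n/\Lambda$. With $K=\Lambda X_a+(\epsilon_a+\kappa Z_b)Z_a$ we have $K^2=\Lambda^2+(\epsilon_a+\kappa Z_b)^2$, and therefore
\[
U=(-1)^ne^{u}e^{-it\epsilon_bZ_b},\qquad D=\pi nX_a+tH_0,\qquad
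u=-it\bigl(1-\Lambda|K|^{-1}\bigr)K .
\]
Here $\|u\|=O(\Lambda^{-5/3})$, and $iu$ lies in the span of $X_a$, $\Sigma$, $\epsilon_aZ_a$ and $\epsilon_aX_aZ_b$. Since $[\Sigma,Y_aZ_b]\propto X_a$ and $[Z_a,Y_aZ_b]\propto X_aZ_b$, the matrix $u$ is the ordinary part of some $v\in\mathfrak l_1+\mathfrak l_2$ with $\|v\|=O(\|u\|)$. Appending $e^{-v}$ removes $e^u$, costs $O(\Lambda^{-5/6})$ by (a), and changes $D$ by $O(\|u\|)$.

Run this corrected step twice, with $P_b(\pi/2)$ after the first run and $P_b(-\pi/2)$ after the second. The result has $U=1$ and $D=2\pi nX_a+O(\Lambda^{-2/3})$, and it costs $2\pi n/\Lambda+O(\Lambda^{-5/6})$. Use it in place of $P_a(-2\pi n)$ in \eqref{core}. The gate is still exactly $e^{-i\theta\Sigma}$, and the diagonal part of $D$ is now $c_0\Sigma+c_aZ_a+c_bZ_b$, with coefficients $O(\Lambda^{-2/3})$.

If $\epsilon_a=0$, then $c_a=0$. Indeed, the map $A\mapsto Z_aY_bA^TZ_aY_b$ then reverses products, fixes $Z_a$ and sends $H$ to $-H$. It therefore sends $U$ to $U^*$ and $D$ to $-D$, so $\tr(Z_aD)=0$. The same holds for system $b$.

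To remove the remaining coefficients, precede the sequence by loops \eqref{loop} with $n'=\lceil\Lambda^{1/6}\rceil$ turns and $v\in E$. The choice $j=a$, $g=e^{isY_aZ_b}$ contributes $-2\pi n'\sin(2s)\,\Sigma$ to the diagonal of $D$. When $\epsilon_j\neq0$, the choice $g=e^{isY_j}$ contributes $-2\pi n'\sin(2s)\,Z_j$. Each coefficient is cancelled exactly by some $s=O(\Lambda^{-5/6})$, and each loop costs $O(\Lambda^{-5/6})$.

By Lemma~2 and \eqref{chi}, the total cost is
\[
\frac\theta\kappa+\frac{2\pi n}{\Lambda}+\frac{\theta^2\cot\theta}{2\kappa(2\pi n)^2}+O(\Lambda^{-5/6})
=\frac\theta\kappa+\frac23\Delta_\Lambda+\frac13\Delta_\Lambda+O(\Lambda^{-5/6}).\qedhere
\]
\end{proof}

We next show that no other fields do better. The proof rests on an operator identity that measures the excess over the speed limit. We split this excess into a part spent on turns and a part spent on tilting, and show that cancelling the dynamical phase requires both.

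\begin{proof}[Proof of Theorem 1(ii)]
\emph{Step 1: the identity.} Since $H+\tilde H=2\kappa\Sigma$, we have
\[
\dot W=-2i\kappa WQ,\qquad Q=U^*\Sigma U .
\]
By \eqref{Wdiag}, $W(T)=e^{-2i\vartheta S}$ with $S=\pm\Sigma$ and $\vartheta\in\{\theta,\pi/2-\theta\}$. Put $\nu=2\vartheta/T$, $W_0=e^{-i\nu tS}$ and $\eta=W-W_0$, so that $\eta(0)=\eta(T)=0$. Expand $\dot W^*\dot W=4\kappa^2$ and integrate the cross terms by parts. Using $\ddot W_0=-\nu^2W_0$ and $W_0^*\eta+\eta^*W_0=-\eta^*\eta$, we obtain
\begin{equation}
\int_0^T\bigl(\dot\eta^*\dot\eta-\nu^2\eta^*\eta\bigr)\dd t=T(4\kappa^2-\nu^2).
\label{sumrule}
\end{equation}
The right side is a multiple of the identity matrix. By Wirtinger's inequality the left side is at least $(1-4\vartheta^2/\pi^2)\int\dot\eta^*\dot\eta$. In particular $T\ge\vartheta/\kappa$, which recovers the speed limit of \cite{kbg,vhc}.

Let $\Delta=T-\theta/\kappa$ and $\lambda=\Lambda^{-1/3}$. We may assume $\Delta\le\Delta_\Lambda=O(\lambda^2)$. For large $\Lambda$ this forces $\vartheta=\theta$. Then $\nu=2\kappa+O(\lambda^2)$, and the right side of \eqref{sumrule} is $8\kappa^2\Delta+O(\lambda^4)$. It follows that $\int\|\dot\eta\|^2=O(\lambda^2)$ and $\sup\|\eta\|=O(\lambda)$. Consequently
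\begin{equation}
\dot\eta=-2i\kappa W(Q-S)+O(\lambda),
\label{etadot}
\end{equation}
and $q(t)=\|Q-S\|$ satisfies $\int q^2=O(\lambda^2)$ and $\int q=O(\lambda)$.

\emph{Step 2: two rotation angles.} Let $J_\pm=(1\pm X_aX_b)/2$, $\Gamma_k^\pm=\Gamma_kJ_\pm$ and $f_\pm=f_a\pm f_b$. The $\Gamma_k^\pm$ are Pauli matrices on the range of $J_\pm$. The driving term is $-\sum_\pm f_\pm\Gamma_1^\pm$, and $|f_\pm|\le\Lambda$. Put $M=USU^*$, so that $\|M-\Sigma\|=q$, and define
\[
x_\pm=\tfrac12\tr(M\Gamma_1^\pm),\qquad y_\pm=\tfrac12\tr(M\Gamma_2^\pm),\qquad z_\pm=\tfrac12\tr(M\Gamma_3^\pm).
\]
We drop the index $\pm$ in statements that hold for each sign. Since $\dot M=-i[H,M]$ and $[H_0,\Sigma]=0$,
\[
\dot x=O(q),\qquad \dot y=2fz+O(q),\qquad \dot z=-2fy+O(q).
\]
Initially $x=y=0$ and $z^2=1$. Hence $x=O(\lambda)$ and $y^2+z^2=1+O(\lambda)$ at all times, and $\varphi=\arg(z+iy)$ obeys $\dot\varphi=2f+O(q)$. The four components $y_\pm,z_\pm$ account for all but $O(\lambda)$ of $\tr M^2=4$. Therefore, uniformly in $t$,
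\begin{equation}
M=\sum_\pm\bigl(\Gamma_2^\pm\sin\varphi_\pm+\Gamma_3^\pm\cos\varphi_\pm\bigr)+O(\lambda^{1/2}).
\label{Mform}
\end{equation}

\emph{Step 3: the dynamical phase.} We have
\[
\tfrac14\tr(SD)=\tfrac14\int_0^T\tr(MH)\dd t=\theta-\tfrac12\sum_\pm\int_0^Tf_\pm x_\pm\dd t+O(\lambda).
\]
The left side lies in $\frac\pi2\mathbb Z$, whose distance from $\theta$ is $\theta$. So $|\sum_\pm\int f_\pm x_\pm|\ge2\theta-O(\lambda)$.

Fix $0<\zeta<1$, on which the constants below may depend, and let $\ell(\varphi)=\max(0,1-\cos\varphi-\zeta)$. Its mean $\bar\ell$ over a period is at least $1-\zeta$. The function $1-\ell/\bar\ell$ has a bounded primitive. Substituting $f=\dot\varphi/2+O(q)$ and integrating by parts therefore gives $\int fx\,(1-\ell(\varphi)/\bar\ell)\dd t=O(\lambda)$. With $\ell_\pm=\ell(\varphi_\pm(t))$, we conclude that
\begin{equation}
\sum_\pm\int_0^T\ell_\pm|x_\pm|\dd t\ge\frac{2\theta'}{\Lambda},\qquad \theta'=(1-\zeta)\theta-O(\lambda).
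\label{gain}
\end{equation}

\emph{Step 4: turns and tilt.} Let $\mathcal E$ be the set of times at which $\ell_++\ell_->0$. On $\mathcal E$ we have $q\ge\max_\pm|1-z_\pm|\ge\zeta-O(\lambda)$, so $\mathcal E$ has measure $O(\lambda^2)$. Put $\Pi_\pm(t)=U^*J_\pm U$. By \eqref{Mform},
\[
(Q-S)^2=2\sum_\pm(1-\cos\varphi_\pm)\Pi_\pm+O(\lambda^{1/2}).
\]
Together with \eqref{etadot}, this gives
\begin{equation}
\int_{\mathcal E}\dot\eta^*\dot\eta\dd t\ge8\kappa^2L-O(\lambda^{5/2}),\qquad
L=\sum_\pm\int_0^T\ell_\pm\Pi_\pm\dd t .
\label{turns}
\end{equation}

For the other times, define $\xi$ by $\xi(0)=0$ and by taking $\dot\xi$ to be $\dot\eta\,1_{\mathcal E^c}$ minus its mean over $[0,T]$. Then $\xi(T)=0$ and $\int\dot\xi^*\dot\xi\le\int_{\mathcal E^c}\dot\eta^*\dot\eta$. Since $\dot\eta$ is bounded, $\xi=\eta+O(\lambda^2)$. Fix $0<t<T$. Integrating the square of $\dot\xi(s)-\nu\cot(\nu s)\xi(s)$ over $[0,t]$, and its time-reversed counterpart over $[t,T]$, yields
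\[
\int_0^T(\dot\xi^*\dot\xi-\nu^2\xi^*\xi)\dd s
\ge\nu\bigl[\cot\nu t+\cot\nu(T-t)\bigr]\xi^*(t)\xi(t)
\ge2\nu\cot\theta\;\xi^*(t)\xi(t).
\]
The last step uses $\nu T=2\theta\le\pi/2$ and the convexity of the cotangent. Inserting this and \eqref{turns} into \eqref{sumrule}, we obtain the operator inequality
\begin{equation}
\Delta\ge L+\frac{\cot\theta}{2\kappa}\,\eta^*(t)\eta(t)-O(\lambda^{5/2}),
\label{split}
\end{equation}
uniformly in $t$.

\emph{Step 5: $\eta$ controls $x$.} Let $A=U^*\Gamma_1^\pm U$. Since $\Gamma_1^\pm=(X_a\pm X_b)/2$ changes sign under the tilde, $\tilde A=-WAW^*$. Hence $2x=\tr(SA)=-\tr(W^*SWA)$. As $W_0$ commutes with $S$, it follows that
\[
4x=\tr\bigl[(S-W^*SW)A\bigr]=\tr\bigl[W^*(\eta S-S\eta)A\bigr].
\]
By \eqref{Mform}, $SA=-AS+O(\lambda^{1/2})$. Moreover $A=\Pi A$ and $\tr A^2=2$. The Cauchy--Schwarz inequality for the trace now gives $4|x|\le2\sqrt2\,[\tr(\Pi\eta^*\eta)]^{1/2}+O(\lambda^{3/2})$, that is,
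\[
x^2\le\tfrac12\tr(\Pi\eta^*\eta)+O(\lambda^{5/2}).
\]
Taking the trace of \eqref{split} against $\Pi_\pm(t)/2$, we find
\begin{equation}
\Delta\ge\tfrac12\tr\bigl(L\Pi_\pm(t)\bigr)+\frac{\cot\theta}{2\kappa}\,x_\pm(t)^2-O(\lambda^{5/2}).
\label{pointwise}
\end{equation}

\emph{Step 6: averaging.} Let $m=\frac12\sum_\pm\int\ell_\pm$, which is positive by \eqref{gain}. Average \eqref{pointwise} over $t$ and over the sign, with weight $\ell_\pm\dd t/2m$. The first term on the right becomes $\tr(L^2)/4m$. This is at least $m$, because $L$ is a self-adjoint $4\times4$ matrix of trace $4m$. By \eqref{gain} and the Cauchy--Schwarz inequality, the average of $x_\pm^2$ is at least $(\theta'/\Lambda m)^2$. Thus
\[
\Delta+O(\lambda^{5/2})\ge m+\frac{\theta'^2\cot\theta}{2\kappa\Lambda^2m^2}
\ge\frac32\left(\frac{\theta'^2\cot\theta}{\kappa\Lambda^2}\right)^{1/3}.
\]
Divide by $\Delta_\Lambda$, let $\Lambda\to\infty$, and then let $\zeta\to0$.
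\end{proof}

For $\theta=\pi/4$, which gives the controlled-$Z$ gate up to one-system phases, the least duration is therefore given by $\kappa T=\pi/4+(\frac32+o(1))(\pi\kappa/4\Lambda)^{2/3}$.

\section{Further results}

So far we have cancelled the dynamical phases of the four basis states. A stronger requirement is $D=0$, which cancels the dynamical phase of every initial state. Stretching the fields in time by a factor $1+\mu$ has the same effect as multiplying $H$ by $1+\mu$. Hence $D=0$ means that the whole gate is insensitive, to first order, to an error in the driving frequency. Related robustness conditions appear in \cite{kondo,liu}. By \eqref{compose}, the property $D=0$ also passes from gates to circuits, which is not true of geometric gates in general \cite{ws}.

\begin{theorem}
Under the hypotheses of Theorem~1, the gate $e^{-i\theta\Sigma}$ can be implemented exactly with $D=0$ in time $\theta/\kappa+O(\Lambda^{-2/3})$. By Theorem~1(ii) the exponent is optimal.
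\end{theorem}

\begin{proof}
With $\chi'=(\theta-\vartheta)/2$ and an integer $k$, consider
\[
I(\chi')\,P_a(2\pi k)\,C_n\,P_a(2\pi k)\,I(\chi').
\]
Its ordinary part is $e^{-i\theta\Sigma}$, so we can write it as $e^{-i\theta\Sigma/2}(1-i\mu D')e^{-i\theta\Sigma/2}$. The operator $D'$ is conjugate to $D$ and lies in the span of the $\Gamma_l$. The sequence is a palindrome of symmetric matrices, so $D'$ is symmetric and has no component along $\Gamma_2$. Its $\Gamma_3$ component is $d_3+\theta-\vartheta$, with $d_3$ given by \eqref{d3}. For $0\le\alpha\le1/n$, its $\Gamma_1$ component is
\[
d_1=2\pi n-4\pi k\cos\vartheta+O(1/n).
\]
To see this, note that each pulse $P_a(2\pi k)$ contributes $-2\pi k\cos\vartheta$. The middle pulse contributes $2\pi n-\alpha'$ times the cosine of an angle $O(\alpha)$, and the other factors contribute $O(\alpha)$.

Let $k$ be the integer nearest to $n/(2\cos(\theta/2))$, and consider the rectangle $\theta/4\le\vartheta\le3\theta/4$, $0\le\alpha\le1/n$. For large $n$, $d_1$ is negative on the side $\vartheta=\theta/4$ and positive on the side $\vartheta=3\theta/4$. The $\Gamma_3$ component equals $\theta$ on the side $\alpha=0$, and equals $\theta-4\pi\sin\vartheta+o(1)<0$ on the side $\alpha=1/n$. By the Poincar\'e--Miranda theorem both components vanish at some point of the rectangle.

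By Lemma~2 and (b), the cost is $\theta/\kappa+O(n^{-2}+n/\Lambda+\Lambda^{-5/6})$. It remains to take $n$ of order $\Lambda^{1/3}$.
\end{proof}

We finally return to $N$ systems. For a gate $G$, let $T_*(G)$ be the infimum of the durations of all its implementations, with no bound on the amplitude and no condition on the phases. Let $T_{geo}(G,\Lambda)$ be the infimum under the conditions \eqref{bound} and $D=0$.

\begin{theorem}
Suppose that every $\epsilon_j$ is nonzero and that the nonzero $\kappa_{jk}$ form a connected graph. For every $G\in SU(2^N)$, the time $T_{geo}(G,\Lambda)$ is finite for all $\Lambda>0$, and
\[
\lim_{\Lambda\to\infty}T_{geo}(G,\Lambda)=T_*(G).
\]
\end{theorem}

\begin{proof}
The ordinary parts of $E$ include $iY_j$, $iZ_j$ and the couplings of a connected graph, so they generate $\mathfrak{su}(2^N)$. As $SU(2^N)$ is compact, every $G$ has an implementation \cite{js}. Fix one, with duration $T_0$ and operator $D_0$, and fix a small $\tau>0$.

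The ordinary parts of the $e^v$ with $v\in\mathfrak l$ and $\|v\|<\tau^r$ cover an open neighbourhood $\mathcal O$ of the identity. For $g\in\mathcal O$ the loop \eqref{loop} costs $O(\tau+(1+|n|)/\Lambda)$. By analyticity and the irreducibility of the adjoint representation, the matrices $g^*X_1g$ with $g\in\mathcal O$ span the traceless self-adjoint matrices. So do their commutators with $\mathfrak{su}(2^N)$. Choose $g_l\in\mathcal O$ and $u_l\in\mathfrak{su}(2^N)$, for $1\le l\le4^N-1$, such that the $[g_l^*X_1g_l,u_l]$ form a basis. By the inverse function theorem, the map
\[
s\longmapsto\sum_l\bigl(e^{-s_lu_l}g_l^*X_1g_l\,e^{s_lu_l}-g_l^*X_1g_l\bigr)
\]
covers a neighbourhood of zero while all $g_le^{s_lu_l}$ remain in $\mathcal O$. This neighbourhood contains $-D_0/2\pi n$ for some large $n$ independent of $\Lambda$.

Thus $2(4^N-1)$ loops with $\pm n$ turns give $U=1$ and $D=-D_0$. Running them before the chosen implementation produces $G$ with $D=0$, in time $T_0+O(\tau+n/\Lambda)$. Let $\Lambda\to\infty$, then $\tau\to0$, and then $T_0\to T_*(G)$. Since $T_{geo}\ge T_*$, the limit follows.

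The same construction reaches any pair $(G,D)$ in the semidirect product $SU(2^N)\ltimes i\,\mathfrak{su}(2^N)$ when $\Lambda$ is large enough. Hence the matrices $-i(1+\mu)H$ generate the Lie algebra of this group, and this statement does not depend on $\Lambda>0$. We now use the theorem of Bonnard, Jurdjevic, Kupka and Sallet \cite{bjks}. It states that if a compact connected group acts linearly on a vector space with no nonzero fixed vector, then a right-invariant system on the semidirect product is controllable whenever it generates the Lie algebra. The adjoint action of $SU(2^N)$ has no nonzero fixed vector, so $(G,0)$ is reached for every $\Lambda>0$.
\end{proof}

\section{Conclusions}

The dynamical phases that remained in the gate of \cite{gb} can be removed exactly, with linearly polarised periodic fields and a constant coupling. The resulting gate is entangling, and its conditional phase can be chosen freely. The least additional time is $\Delta_\Lambda$ to leading order, independently of the level splittings. In our construction two thirds of it is spent on full turns and one third on the tilt that makes those turns effective. For arbitrary gates on a network the additional time also tends to zero, so in this model the delay attributed to geometric gates is an effect of finite field strength.

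The dynamical phases here vanish over a complete cycle, as in \cite{zhu,gwn,gb}, and not at each instant. The fields are piecewise constant rather than monochromatic. Their correction segments come from a fixed point argument whose constants we have not estimated, so we do not know how large $\Lambda/\kappa$ must be for \eqref{main} to be accurate. The sharp constant under the condition $D=0$ and the rate of convergence in Theorem~3 remain open.

\begin{thebibliography}{99}
\bibitem{aa} Y. Aharonov and J. Anandan, Phys. Rev. Lett. \textbf{58}, 1593 (1987).
\bibitem{zanardi} P. Zanardi and M. Rasetti, Phys. Lett. A \textbf{264}, 94 (1999).
\bibitem{chen} Y.-H. Chen, A. Miranowicz, X. Chen, Y. Xia and F. Nori, Enhanced-fidelity ultrafast geometric quantum computation using strong classical drives, arXiv:2203.06831.
\bibitem{jones} J. A. Jones, V. Vedral, A. Ekert and G. Castagnoli, Nature \textbf{403}, 869 (2000).
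\bibitem{ekert} A. Ekert \emph{et al.}, J. Mod. Opt. \textbf{47}, 2501 (2000).
\bibitem{zhu} S.-L. Zhu and Z. D. Wang, Phys. Rev. A \textbf{67}, 022319 (2003).
\bibitem{gwn} U. G\"ung\"ord\"u, Y. Wan and M. Nakahara, Non-adiabatic universal holonomic quantum gates based on Abelian holonomies, arXiv:1307.8001.
\bibitem{kbg} N. Khaneja, R. Brockett and S. J. Glaser, Phys. Rev. A \textbf{63}, 032308 (2001).
\bibitem{vhc} G. Vidal, K. Hammerer and J. I. Cirac, Phys. Rev. Lett. \textbf{88}, 237902 (2002).
\bibitem{hs} N. H\"ornedal and O. S\"onnerborn, Tight lower bounds on the time it takes to generate a geometric phase, arXiv:2305.12156.
\bibitem{sonnerborn} O. S\"onnerborn, Estimate of the time required to perform a nonadiabatic holonomic quantum computation, arXiv:2404.05844.
\bibitem{gb} M. M. Gontijo and J. C. A. Barata, Phase factors of periodically driven two-level systems, arXiv:1808.08324.
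\bibitem{barata} J. C. A. Barata, Converging perturbative solutions of the Schr\"odinger equation for a two-level system with a Hamiltonian depending periodically on time, arXiv:math-ph/9903041.
\bibitem{cortez} J. C. A. Barata and D. A. Cortez, Time evolution of two-level systems driven by periodic fields, arXiv:quant-ph/0202110.
\bibitem{klv} K. Khodjasteh, D. A. Lidar and L. Viola, Phys. Rev. Lett. \textbf{104}, 090501 (2010).
\bibitem{sussmann} H. J. Sussmann, SIAM J. Control Optim. \textbf{25}, 158 (1987).
\bibitem{krener} A. J. Krener, SIAM J. Control \textbf{12}, 43 (1974).
\bibitem{wimperis} S. Wimperis, J. Magn. Reson. A \textbf{109}, 221 (1994).
\bibitem{bhc} K. R. Brown, A. W. Harrow and I. L. Chuang, Phys. Rev. A \textbf{70}, 052318 (2004).
\bibitem{makhlin} Y. Makhlin, Quantum Inf. Process. \textbf{1}, 243 (2002).
\bibitem{chn} A. M. Childs, H. L. Haselgrove and M. A. Nielsen, Phys. Rev. A \textbf{68}, 052311 (2003).
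\bibitem{walsh} D. Hayes, K. Khodjasteh, L. Viola and M. J. Biercuk, Phys. Rev. A \textbf{84}, 062323 (2011).
\bibitem{kondo} Y. Kondo and M. Bando, J. Phys. Soc. Jpn. \textbf{80}, 054002 (2011).
\bibitem{liu} B.-J. Liu, Y.-S. Wang and M.-H. Yung, Phys. Rev. Research \textbf{3}, L032066 (2021).
\bibitem{ws} R. Wallentin and E. Sj\"oqvist, Geometric properties of concatenated geometric and holonomic quantum gates, arXiv:2611.30744.
\bibitem{js} V. Jurdjevic and H. J. Sussmann, J. Differential Equations \textbf{12}, 313 (1972).
\bibitem{bjks} B. Bonnard, V. Jurdjevic, I. Kupka and G. Sallet, Trans. Amer. Math. Soc. \textbf{271}, 525 (1982).
\end{thebibliography}

\end{document}
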